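\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lotimes}{\otimes^{\mathbf L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
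\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerquoted}{Theorem}
\newenvironment{quoted}[1]
 {\renewcommand\theinnerquoted{#1}\innerquoted}
 {\endinnerquoted}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{para}[theorem]{}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Setup}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Vasconcelos' conjecture and the normal module]{Vasconcelos' conjecture and finite projective dimension of the normal module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vasconcelos conjectured in 1985 that an ideal of a regular local ring of equal characteristic zero is a complete intersection if its normal module, or its twisted conormal module, has finite projective dimension over the quotient. We prove the assertion on the normal module for all quasi-homogeneous singularities, and in particular for all homogeneous ideals. The assertion on the twisted conormal module is obtained for arbitrary ideals.
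\end{abstract}
\maketitle

\section{Introduction}

\begin{setup}\label{setup}
Throughout, $(Q,\fm)$ is a commutative Noetherian local ring, $I$ is a proper ideal of finite projective dimension and grade $c$, and $R=Q/I$. We put
\[
M:=I/I^2 \quad\mbox{and}\quad N:=\Hom_R(M,R).
\]
Modules over $Q$ and $R$ are finitely generated. If $Q$ is regular, $\omega_R$ stands for the canonical module $\Ext^c_Q(R,Q)$, whether or not $R$ is Cohen-Macaulay (in short, CM).
\end{setup}

When $I$ is generated by a regular sequence, the conormal module $M$ and the normal module $N$ are free. Converses of this fact have been studied since the 1960s. They are well understood for $M$. Much less is known for $N$, since dualizing forgets the torsion of $M$ as well as the difference between $M$ and its double dual. This article gives converses for $N$, and for tensor products with $M$. Our results are as follows.

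\begin{quoted}{\ref{thm:normal}}
Let $P$ be a polynomial ring over a field of characteristic zero, graded by positive weights, and let $J$ be a homogeneous ideal. Suppose that $I=JQ$ for a ring homomorphism $P\to Q$ that sends the variables into $\fm$. Assume either that $P\to Q$ is flat, or that $P/J$ is CM and $\grade(I)=\height(J)$. If $\projdim_R(N)<\infty$, then $I$ is generated by a regular sequence.
\end{quoted}

\begin{quoted}{\ref{thm:twisted}}
If $\projdim_R(M\otimes_RL)<\infty$ for some nonzero $R$-module $L$, then $I$ is generated by a regular sequence.
\end{quoted}

These theorems concern two parts of a conjecture of Vasconcelos, which we state as in \cite[\S4.2]{HM23}.

\begin{conjecture}\cite[p.~373]{Va85}\label{conj}
Let $Q$ be regular and contain $\mathbb Q$. Each of the following conditions implies that $I$ is generated by a regular sequence.
\begin{enumerate}[\rm (a)]
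\item The normal module $N$ has finite projective dimension over $R$.
\item The twisted conormal module $M\otimes_R\omega_R$ has finite projective dimension over $R$.
\end{enumerate}
\end{conjecture}

The corresponding conjecture for $M$ itself was proved by Avramov and Herzog \cite{AH94} for graded algebras of characteristic zero, and by Briggs \cite{Br22} in general. Part (a) has been verified for CM rings $R$ under any one of the following hypotheses: (1) $M$ is maximal Cohen-Macaulay (in short, MCM) \cite{DHM24}. (2) The module of differentials of $R$ is almost CM \cite{DHM24}. (3) $M$ is reflexive, and $N\otimes_RL$ is MCM for some MCM module $L$ \cite[\S4.2]{HM23}. Part (b) has been verified when $R$ is CM and $M\otimes_R\omega_R\otimes_RL$ is MCM for some MCM module $L$ \cite[\S4.2]{HM23}. All of these results require some module to have large depth. Ours need no hypothesis on depth, reducedness or the singular locus.

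We call $R$ \emph{quasi-homogeneous} if its completion is isomorphic to the completion of a positively graded finitely generated algebra over a field at its homogeneous maximal ideal.

\begin{corollary}[=\ref{cor:quasi-hom} and \ref{cor:twisted}]
Conjecture~\ref{conj}{\rm(a)} is true whenever $R$ is quasi-homogeneous. Conjecture~\ref{conj}{\rm(b)} is true in general.
\end{corollary}

We do not settle part (a) for arbitrary local rings; see Question~\ref{ques}. Theorem~\ref{thm:normal} is the main result, whereas Theorem~\ref{thm:twisted} is a short deduction from the work of Briggs. Together they describe the quasi-homogeneous complete intersections in several ways.

\begin{quoted}{\ref{thm:char}}
Let $Q$ be regular and contain $\mathbb Q$, and let $R$ be quasi-homogeneous. Then conditions {\rm(1)--(4)} below are equivalent.
\begin{enumerate}[\rm (1)]
\item $R$ is a complete intersection.
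\item $\projdim_R(\Hom_R(M,R))<\infty$.
\item $\projdim_R(M\otimes_R\omega_R)<\infty$.
\item $\injdim_R(\Hom_R(M,\omega_R))<\infty$.
\end{enumerate}
\end{quoted}

The condition $\injdim_R(\Hom_R(M,R))<\infty$ cannot be added to this list (Example~\ref{exam:quartic}). We rely on three known theorems.

\begin{theorem}[Ferrand, Vasconcelos]\cite{Fe67,Va67}\label{FV}
If $M$ is a free $R$-module, then $I$ is generated by a regular sequence.
\end{theorem}

\begin{theorem}[Briggs]\cite[Thm.~3.1]{Br22}\label{Briggs}
Let $\alpha\colon M\to X$ be an $R$-linear map with $\projdim_R(X)<\infty$. If the induced map $M/\fm M\to X/\fm X$ is injective, then $I$ is generated by a regular sequence.
\end{theorem}

\begin{theorem}[Peskine-Szpiro, Roberts, Sharp]\cite{PS73,Ro87,Sh72}\label{Bass}
Let $Q$ be regular, and let $L$ be a nonzero $R$-module of finite injective dimension. Then $R$ is CM, and $\Hom_R(\omega_R,L)$ has finite projective dimension over $R$.
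\end{theorem}

\section{Criteria for an ideal to be a complete intersection}

\begin{para}\label{para:graded}
Let $k$ be a field of characteristic zero, and let $P=k[x_1,\dots,x_n]$, where $\deg(x_i)=w_i$ is a positive integer. Let $J$ be a proper homogeneous ideal. Set $S:=P/J$, $\fn:=(x_1,\dots,x_n)S$ and $d:=\dim(S)$. The canonical module of $S$ is $\omega_S:=\Ext_P^{n-d}(S,P)$; its grading will play no role. By graded local duality, $\omega_S\cong\Hom_A(S,A)$ for each homogeneous Noether normalization $A\subseteq S$. The Euler derivation $\eps\in\Der_k(S,S)$ is defined by $\eps(s)=\deg(s)s$ for homogeneous $s$.
\end{para}

The partial derivatives $\partial/\partial x_i$ define elements of the normal module of $J$, and Euler's formula is a relation among them. The main point will be to show that this relation is not a minimal one when the normal module has finite projective dimension. We first identify the canonical module. The use of determinants for this purpose parallels Platte's theorem on modules of differentials \cite{Pl80}. No grading is needed here.

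\begin{proposition}\label{prop:canonical}
If $\projdim_R(N)<\infty$, then $\Ext_Q^c(R,Q)\cong R$.
\end{proposition}

\begin{proof}
Fix a finite free resolution of $N$, and let $r$ be the alternating sum of its ranks. Whenever $N_\fp$ is free, its rank is $r$. Let $U\subseteq\Spec(R)$ be the open set on which $M$ is free. By Theorem~\ref{FV}, for $\fp\in U$ the ideal $I_\fp$ is generated by a regular sequence of length $r$.

(1) We show that $r=c$, and that $U$ contains every $\fp$ with $\depth(R_\fp)\le1$.

Suppose for the moment that $\depth(R)\le 1$, and write $(-)^*=\Hom_R(-,R)$. A free presentation $F_1\to F_0\to M\to0$ gives an exact sequence
\[
0\to N\to F_0^*\to F_1^*\to C\to0 .
\]
The module $C$ has finite projective dimension, so $\projdim_R(C)\le1$ by the Auslander-Buchsbaum formula. Thus the image of $F_0^*\to F_1^*$ is free. It follows that $N\to F_0^*$ splits and $N\cong R^r$. The dual map $F_0\to N^*$ is then surjective, and it factors through $M$. Therefore
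\begin{equation}\label{eq:split}
M\cong R^r\oplus M' \quad\mbox{with}\quad (M')^*=0,
\end{equation}
where the vanishing follows by counting the generators of $M^*\cong R^r$. Our hypotheses localize, with the same $r$. So \eqref{eq:split} holds at every prime of depth at most one.

(1a) Over a local ring of depth zero, every nonzero module has a nonzero dual. Hence \eqref{eq:split} shows that $\fp\in U$ if $\depth(R_\fp)=0$.

(1b) Choose a prime $\fp\supseteq I$ of $Q$ with $\depth(Q_\fp)=c$; see \cite[1.2.10]{BH93}. Since $\projdim_{Q_\fp}(R_\fp)\ge c$, we get $\depth(R_\fp)=0$. By (1a), $I_\fp$ is generated by a regular sequence of length $r$, whence $c=\depth(Q_\fp)=r$. The same argument shows that every proper localization of $I$ has grade $r$.

(1c) In view of \eqref{eq:split} and (1b), the case $\depth(R_\fp)=1$ follows from this statement: if $I$ has grade $r$ and there is a surjection $M\to R^r$, then $I$ is generated by a regular sequence. We recall the argument from \cite{Va67}, which is an induction on $r$. If $r=0$, then $I=0$ by \cite[1.4.7]{BH93}. If $r>0$, prime avoidance gives a $Q$-regular element $f\in I$ whose image in $R^r$ is part of a basis. The inclusion of $(f)/fI\cong R$ in $I/fI$ then splits. So $I/(f)$ is a direct summand of $I/fI$, and hence has finite projective dimension over $Q/(f)$. It has grade $r-1$, and its conormal module $M/Rf$ surjects onto $R^{r-1}$. The induction hypothesis applies to it.

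(2) Set $K:=\Ext^c_Q(R,Q)$. For a regular sequence $f_1,\dots,f_c$ in $I$, we have $K\cong\Hom_Q(R,Q/(f_1,\dots,f_c))$. By \cite[1.4.19]{BH93} and the Auslander-Buchsbaum formula, every prime $\fp\supseteq I$ satisfies
\[
\depth(K_\fp)\ge\min\{2,\depth(Q_\fp)-c\}\ge\min\{2,\depth(R_\fp)\}.
\]
By (1), both $K$ and $R$ therefore have depth at least two at all primes outside $U$. Hence $K=\Gamma(U,\widetilde K)$ and $R=\Gamma(U,\mathcal O_U)$.

Along $U$, the ideal $I$ is locally generated by a regular sequence of length $c$. The fundamental local isomorphism \cite[III.7.2]{Ha66} gives $\widetilde K|_U\cong\bigwedge^c\widetilde N|_U$. The vector bundle $\widetilde N|_U$ has rank $c$ and a finite resolution by trivial bundles, so its determinant is trivial. Thus $\widetilde K|_U\cong\mathcal O_U$, and $K\cong R$.
\end{proof}

The next theorem is the heart of the argument. It holds for every $S$ as in \ref{para:graded}. Its proof combines the Cartan homotopy formula with the classical trace of differential forms, for which see \cite{KW88}. For normal surfaces, it is closely related to the identification of the Zariski differentials with Auslander's fundamental module \cite{Ma90}.

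\begin{theorem}\label{thm:euler}
With notation as in \ref{para:graded}, define an $S$-linear map
\[
\sigma\colon\omega_S\to\Der_k(S,\omega_S) \quad\mbox{by}\quad \sigma(u)(s)=\eps(s)u .
\]
Then the induced map $\Ext_S^d(k,\sigma)$ is not injective.
\end{theorem}

\begin{proof}
If $d=0$, then $\sigma$ kills the nonzero socle of $\omega_S$, because $\eps(S)\subseteq\fn$. So let $d\ge1$. Set $\Omega^i:=\bigwedge^i_S\Omega_{S/k}$, and let $\iota\colon\Omega^{i}\to\Omega^{i-1}$ be contraction with $\eps$. This map is $S$-linear, and $\iota^2=0$. The operator $\iota\dd+\dd\iota$ multiplies a homogeneous form by its degree, where $\dd x_i$ has degree $w_i$. As $k$ has characteristic zero, the sequence
\[
\cdots\xrightarrow{\iota}\Omega^2\xrightarrow{\iota}\Omega^1\xrightarrow{\iota}S\to k\to0
\]
is exact. With $Z:=\Omega^d/\iota(\Omega^{d+1})$, we obtain an exact sequence
\begin{equation}\label{eq:theta}
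0\to Z\xrightarrow{j}\Omega^{d-1}\to\cdots\to\Omega^0\to k\to0 .
\end{equation}
Let $\theta\in\Ext^d_S(k,Z)$ be its class.

Choose a homogeneous system of parameters $g_1,\dots,g_d$ of $S$. Put $A:=k[g_1,\dots,g_d]$ and $\dd g:=\dd g_1\wedge\cdots\wedge\dd g_d$, and identify $\omega_S$ with $\Hom_A(S,A)$.

(1) We construct an $S$-linear map $\gamma\colon\Omega^d\to\omega_S$ such that
\begin{equation}\label{eq:gamma}
\gamma(\iota(\Omega^{d+1}))=0 \quad\mbox{and}\quad \gamma(\dd g)\notin(g_1,\dots,g_d)\omega_S .
\end{equation}
Choose a minimal prime $\fp$ of $S$ with $\dim(S/\fp)=d$. Let $E\subseteq F$ be the fraction fields of $A\subseteq S/\fp$. This is a finite separable extension, so $\dd g$ is a basis of $\Omega^d_{F/k}$ and $\Omega^{d+1}_{F/k}=0$. For $\xi\in\Omega^d$, write its image in $\Omega^d_{F/k}$ as $h(\xi)\,\dd g$ with $h(\xi)\in F$.

(1a) We check that $\Tr_{F/E}(h(\xi))\in A$. As $A$ is factorial, it suffices to prove that this trace lies in $A_\fq$ for each height one prime $\fq=(\pi)$. Let $B$ be the integral closure of $A_\fq$ in $F$. It is finite over $A_\fq$ and contains $S/\fp$. Let $V$ be a localization of $B$ at a maximal ideal, with uniformizer $t$. Write $\pi=vt^e$ with $v$ a unit.

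Choose $u_2,\dots,u_d\in A_\fq$ whose residues form a transcendence basis of the residue field over $k$, and put $\dd u:=\dd u_2\wedge\cdots\wedge\dd u_d$. Then $\dd\pi\wedge\dd u$ is a basis of $\Omega^d_{A_\fq/k}$, and $\dd t\wedge\dd u$ is a basis of $\Omega^d_{V/k}$. We have
\[
\dd\pi\wedge\dd u=t^{e-1}(ev+tv')\,\dd t\wedge\dd u\quad\mbox{for some }v'\in V,
\]
and $ev+tv'$ is a unit. Since $\dd g$ is also a basis of $\Omega^d_{A_\fq/k}$, it follows that $h(\xi)\in t^{1-e}V$. In residue characteristic zero, the different of $B$ over $A_\fq$ has exponent $e-1$ at $V$ \cite[Ch.~III, Prop.~13]{Se79}. Thus $h(\xi)$ belongs to the inverse different, and its trace lies in $A_\fq$.

(1b) By (1a), we may define the $S$-linear map $\gamma\colon\Omega^d\to\Hom_A(S,A)$ by
\[
\gamma(\xi)(s):=\Tr_{F/E}(h(s\xi)).
\]
The prime $\fp$ is homogeneous, so $\eps$ induces a derivation of $F$. The maps $\Omega^i\to\Omega^i_{F/k}$ commute with contraction. Since $\Omega_{F/k}^{d+1}=0$, the first assertion of \eqref{eq:gamma} follows. Next, $\gamma(\dd g)(1)=[F:E]$ is a nonzero element of $k$. Every element of $(g_1,\dots,g_d)\Hom_A(S,A)$ takes its values in $(g_1,\dots,g_d)A$. This proves the second assertion.

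(2) Let $\bar\gamma\colon Z\to\omega_S$ be induced by $\gamma$, and set
\[
\eta:=\bar\gamma_*(\theta)\in\Ext_S^d(k,\omega_S).
\]
We show that $\eta\ne0$. The Koszul complex on $g_1,\dots,g_d$ over $A$ is a free resolution of $k$. Send its $i$th exterior generator to $\dd g_i/\deg(g_i)$. As $\iota(\dd g_i)=\deg(g_i)g_i$, this defines an $A$-linear chain map to \eqref{eq:theta} lifting the identity of $k$. Hence the restriction of scalars
\[
\Ext_S^d(k,\omega_S)\to\Ext_A^d(k,\omega_S)\cong\omega_S/(g_1,\dots,g_d)\omega_S
\]
takes $\eta$ to a nonzero rational multiple of the class of $\gamma(\dd g)$. That class is nonzero by \eqref{eq:gamma}.

(3) It remains to show that $\sigma_*(\eta)=0$. Define an $S$-linear map
\[
\tau\colon\Omega^{d-1}\to\Der_k(S,\omega_S) \quad\mbox{by}\quad \tau(\zeta)(s)=\gamma(\dd s\wedge\zeta).
\]
For $\xi\in\Omega^d$ and $s\in S$, \eqref{eq:gamma} gives
\[
0=\gamma(\iota(\dd s\wedge\xi))=\eps(s)\gamma(\xi)-\gamma(\dd s\wedge\iota\xi).
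\]
This says that $\sigma\bar\gamma=\tau j$. The pushout of \eqref{eq:theta} along its first map $j$ is trivial. Therefore $\sigma_*(\eta)=\tau_*j_*(\theta)=0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:euler} fails in every positive characteristic; see Example~\ref{exam:char-p}.
\end{remark}

We shall combine Theorem~\ref{thm:euler} with a standard property of modules of finite flat dimension; compare \cite{Ma96}. A proof is included because our module is not finitely generated over $S$.

\begin{lemma}\label{lem:flat}
Let $X$ be an arbitrary $S$-module of finite flat dimension, and let $z\in X\setminus\fn X$. The map $S\to X$ sending $1$ to $z$ induces an injection $\Ext^i_S(k,S)\to\Ext^i_S(k,X)$ for every $i$.
\end{lemma}

\begin{proof}
Set $W:=\RHom_S(k,S)$. Let $\mathbb F$ be a resolution of $k$ by free modules of finite rank, and let $\mathbb Y$ be a bounded flat resolution of $X$. Then $\Hom_S(\mathbb F,S)\otimes_S\mathbb Y\cong\Hom_S(\mathbb F,\mathbb Y)$. So the natural morphism $W\lotimes_SX\to\RHom_S(k,X)$ is an isomorphism. It is thus enough to show that the morphism $W\to W\lotimes_SX$ induced by $z$ has a left inverse.

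Choose an $S$-linear map $X\to k$ sending $z$ to $1$. Using an injective resolution of $S$, represent $W$ by a complex of modules annihilated by $\fn$. The composition
\[
W\to W\lotimes_SX\to W\lotimes_Sk\to W\otimes_Sk=W
\]
is then the identity.
\end{proof}

We can now prove the main theorem. Its last step uses Euler's formula to detect minimal generators of an ideal, a device familiar from \cite{AH94} and \cite{EM97}.

\begin{theorem}\label{thm:normal}
Let $P$ and $J$ be as in \ref{para:graded}. Suppose that $I=JQ$ for a ring homomorphism $P\to Q$ that sends the variables into $\fm$. Assume either that
\begin{enumerate}[\rm (i)]
\item $P\to Q$ is flat, or
\item $P/J$ is CM and $\grade(I)=\height(J)$.
\end{enumerate}
If $\projdim_R(N)<\infty$, then $I$ is generated by a regular sequence.
\end{theorem}

\begin{proof}
We have $\Tor_i^P(S,Q)=0$ for all $i\ge1$. This is clear in case (i), and in case (ii) it is the theorem on generic perfection \cite[(3.5)]{BV88}. Consequently $I\cong J\otimes_PQ$, and so
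\begin{equation}\label{eq:base-change}
M\cong(J/J^2)\otimes_SR .
\end{equation}
Moreover, tensoring a bounded flat resolution of $Q$ over $P$ with $S$ shows that $R$ has finite flat dimension over $S$. In both cases $c=\height(J)$ and $\Ext^c_Q(R,Q)\cong\omega_S\otimes_SR$. This follows from flat base change in case (i), and from the equality $\projdim_P(S)=c$ in case (ii).

(1) We first show that $\omega_S\cong S$. By Proposition~\ref{prop:canonical}, $\omega_S\otimes_SR\cong R$. The functor $-\otimes_SR$ preserves the minimal number of generators of a finitely generated graded module, because $\fn R\subseteq\fm R$. Hence $\omega_S\cong S/\fa$ for a homogeneous ideal $\fa$ with $\fa R=0$. In case (i), $\fa\otimes_SR\cong\fa R=0$, so $\fa=0$. In case (ii), $\fa=0$ because the canonical module of a CM ring is faithful.

Theorem~\ref{thm:euler} now says that the map
\begin{equation}\label{eq:euler}
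S\to\Der_k(S,S),\qquad 1\mapsto\eps,
\end{equation}
does not induce an injection on $\Ext_S^d(k,-)$.

(2) Each $\partial/\partial x_i$ induces an $S$-linear map $J/J^2\to S$. By \eqref{eq:base-change}, it gives an element $\delta_i\in N$. For $D\in\Der_k(S,S)$ and $f\in J$, we have $\sum_iD(x_i)\,\partial f/\partial x_i=0$ in $S$. Thus $\sum_iD(x_i)\delta_i=0$ in $N$. Take an exact sequence of $R$-modules
\[
0\to X\to G\xrightarrow{p}N\to0
\]
with $G$ free. We claim that there are $e_1,\dots,e_n\in G$ such that
\begin{equation}\label{eq:lift}
p(e_i)=\delta_i\mbox{ for all }i \quad\mbox{and}\quad \sum_{i=1}^nw_ix_ie_i=0 .
\end{equation}
Start with arbitrary lifts $e_i'\in G$ of the $\delta_i$. The rule $D\mapsto\sum_iD(x_i)e_i'$ defines an $S$-linear map $\Der_k(S,S)\to X$. It takes $\eps$ to $z:=\sum_iw_ix_ie_i'$. So the map $S\to X$ sending $1$ to $z$ factors through \eqref{eq:euler}, and it is not injective on $\Ext^d_S(k,-)$.

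On the other hand, $X$ has finite projective dimension over $R$, hence finite flat dimension over $S$. Lemma~\ref{lem:flat} forces $z\in\fn X$. Write $z=\sum_iw_ix_iz_i$ with $z_i\in X$. The elements $e_i:=e_i'-z_i$ satisfy \eqref{eq:lift}.

(3) Set $G^*:=\Hom_R(G,R)$. We define two maps
\[
M\xrightarrow{\alpha}G^*\xrightarrow{\beta}I/\fm I .
\]
The first is given by $\alpha(m)(y)=p(y)(m)$. For the second, take $\lambda\in G^*$ and lift each $\lambda(e_i)$ to an element $a_i\in Q$. By \eqref{eq:lift}, $\sum_iw_ix_ia_i$ lies in $I$. Its class modulo $\fm I$ does not depend on the lifts, and we call this class $\beta(\lambda)$. Both maps are $R$-linear.

Let $f\in J$ be homogeneous. Then $\alpha(f)(e_i)=\delta_i(f)$ is the image of $\partial f/\partial x_i$ in $R$. Hence, in $I/\fm I$,
\[
\beta\alpha(f)=\sum_{i=1}^nw_ix_i\frac{\partial f}{\partial x_i}=\deg(f)f .
\]
The images of the nonzero homogeneous elements of $J$ generate $I$, and their degrees are units in $Q$. So $\beta\alpha$ induces a surjective, and therefore bijective, endomorphism of the vector space $M/\fm M=I/\fm I$. In particular, $\alpha$ is injective modulo $\fm$.

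Composing $\alpha$ with a suitable projection, we obtain a map $M\to R^\mu$ that is bijective modulo $\fm$. By Nakayama's lemma it is surjective, hence split, and then its kernel is zero by the same lemma. Thus $M$ is free, and Theorem~\ref{FV} finishes the proof.
\end{proof}

The ring $Q$ in Theorem~\ref{thm:normal} may be singular, and $R$ need not be quasi-homogeneous.

\begin{example}
Let $Q$ be any local ring containing $\mathbb Q$. If $y_1,\dots,y_n\in\fm$ is a regular sequence, then the map $\mathbb Q[x_1,\dots,x_n]\to Q$ with $x_i\mapsto y_i$ is flat by the local criterion. So case (i) covers all ideals generated by weighted homogeneous polynomials in the $y_i$ with rational coefficients. Case (ii) covers the ideals of minors of a matrix, and of Pfaffians of an alternating matrix, with entries in $\fm$, provided that they have the generic grade.
\end{example}

Here is the example promised in connection with Theorem~\ref{thm:euler}.

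\begin{example}\label{exam:char-p}
Let $k$ have characteristic $p>0$. Consider $S=k[x,y,z]/(xy-z^p)$, where $x,y,z$ have degrees $1,p-1,1$. Then $\omega_S\cong S$. Since $x,y$ is $S$-regular, $\Der_k(S,S)$ is free on $x\partial_x-y\partial_y$ and $\partial_z$. The Euler derivation $x\partial_x-y\partial_y+z\partial_z$ is part of a basis. Hence $\sigma$ is a split monomorphism.
\end{example}

We turn to the applications of Theorem~\ref{thm:normal}.

\begin{corollary}\label{cor:quasi-hom}
Conjecture~\ref{conj}{\rm(a)} is true whenever $R$ is quasi-homogeneous.
\end{corollary}

\begin{proof}
Neither the hypothesis nor the conclusion is affected by completion. So we may assume that $Q$ is complete and that $R$ is the completion of $S=P/J$, as in \ref{para:graded}, with $J\subseteq(x_1,\dots,x_n)^2$. Since $k$ is formally smooth over $\mathbb Q$, the coefficient field $k\subseteq R$ lifts to $Q$. Lift the $x_i$ to $Q$, and extend them to a regular system of parameters by elements $y_1,\dots,y_m\in I$. Then $Q=k[[x,y]]$ and $I=(J,y)Q$. Give each $y_j$ degree one, and apply Theorem~\ref{thm:normal}(i) to $k[x,y]\to Q$.
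\end{proof}

Subvarieties of small codimension with split normal bundle are studied, for instance, in \cite{Ha19}. For arithmetically CM schemes, we can allow any codimension, any singularities, and a resolution in place of a splitting.

\begin{corollary}\label{cor:projective}
Let $Y\subseteq\mathbb P^n_k$ be an arithmetically CM closed subscheme of dimension $m\ge1$, where $k$ has characteristic zero. Suppose that its normal sheaf $\mathcal N$ has a resolution
\[
0\to\mathcal F_\ell\to\cdots\to\mathcal F_0\to\mathcal N\to0
\]
with $\ell\le m-1$, in which each $\mathcal F_j$ is a finite direct sum of sheaves $\mathcal O_Y(a)$. Then $Y$ is a complete intersection.
\end{corollary}

\begin{proof}
Let $S=P/J$ be the homogeneous coordinate ring of $Y$. Then $H^0_*(\mathcal O_Y)=S$, and $H^i_*(\mathcal O_Y)=0$ for $1\le i\le m-1$. For $1\le j\le\ell$, let $\mathcal K_j$ be the image of $\mathcal F_j\to\mathcal F_{j-1}$. There are injections
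\[
H^1_*(\mathcal K_j)\hookrightarrow H^2_*(\mathcal K_{j+1})\hookrightarrow\cdots\hookrightarrow H_*^{\ell-j+1}(\mathcal F_\ell)=0 .
\]
So applying $H^0_*$ to the given sequence yields a finite free resolution of $H^0_*(\mathcal N)$ over $S$. The module $\Hom_S(J/J^2,S)$ has depth at least two, and hence equals $H^0_*(\mathcal N)$. Apply Theorem~\ref{thm:normal} to the localization of $P$ at its homogeneous maximal ideal. It shows that $J$ is generated by $\height(J)$ forms.
\end{proof}

For the related Zariski-Lipman conjecture, the graded case is a theorem of Hochster \cite{Ho77}, while a counterexample to the general case is given in the preprint \cite{OA26}. So the grading in Corollary~\ref{cor:quasi-hom} may be more than a convenience.

\begin{question}\label{ques}
Is Conjecture~\ref{conj}(a) true when $R$ is not quasi-homogeneous? Is Theorem~\ref{thm:normal} true in positive characteristic?
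\end{question}

\section{Characterizations of complete intersection local rings}

We now consider the modules obtained from $M$ by tensoring with, or mapping into, the canonical module. For tensor products, nothing about the second factor matters except that it is nonzero.

\begin{theorem}\label{thm:twisted}
If $\projdim_R(M\otimes_RL)<\infty$ for some nonzero $R$-module $L$, then $I$ is generated by a regular sequence.
\end{theorem}

\begin{proof}
Choose $u\in L\setminus\fm L$, and define $\alpha\colon M\to M\otimes_RL$ by $\alpha(m)=m\otimes u$. Modulo $\fm$, this is the map
\[
M/\fm M\to(M/\fm M)\otimes_{Q/\fm}(L/\fm L)
\]
given by tensoring with a nonzero vector. It is injective, so Theorem~\ref{Briggs} applies.
\end{proof}

Taking $L=\omega_R$ gives the following.

\begin{corollary}\label{cor:twisted}
Conjecture~\ref{conj}{\rm(b)} is true, even without the assumption that $Q$ contains $\mathbb Q$.
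\end{corollary}

\begin{para}
The injective dimension of the conormal module itself is studied by Gheibi and Kimura \cite{GK26}. The last condition in the next theorem concerns the injective dimension of its canonical dual.
\end{para}

\begin{theorem}\label{thm:char}
Let $Q$ be regular and contain $\mathbb Q$, and let $R$ be quasi-homogeneous. Then conditions {\rm(1)--(4)} below are equivalent.
\begin{enumerate}[\rm (1)]
\item $R$ is a complete intersection.
\item $\projdim_R(\Hom_R(M,R))<\infty$.
\item $\projdim_R(M\otimes_R\omega_R)<\infty$.
\item $\injdim_R(\Hom_R(M,\omega_R))<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (1), the module $M$ is free and $R$ is Gorenstein, which gives (2), (3) and (4). Corollaries~\ref{cor:quasi-hom} and \ref{cor:twisted} give (2) $\Rightarrow$ (1) and (3) $\Rightarrow$ (1).

(4) $\Rightarrow$ (2): We may assume that $I\ne0$. Since $Q$ is a domain, the support of $M$ is all of $\Spec(R)$. It therefore contains an associated prime of $\omega_R$, and so $L:=\Hom_R(M,\omega_R)$ is nonzero. By Theorem~\ref{Bass}, $R$ is CM and $\Hom_R(\omega_R,L)$ has finite projective dimension. Finally,
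\[
\Hom_R(\omega_R,L)\cong\Hom_R(M,\Hom_R(\omega_R,\omega_R))\cong\Hom_R(M,R).\qedhere
\]
\end{proof}

One cannot replace $\omega_R$ by $R$ in condition (4).

\begin{example}\label{exam:quartic}
Let $S=k[s^4,s^3t,s^2t^2,st^3,t^4]=P/J$ be the coordinate ring of the rational normal quartic in $\mathbb P^4_k$, with $k$ of characteristic zero. The normal bundle of this curve is $\mathcal O_{\mathbb P^1}(6)^{\oplus 3}$, its canonical bundle is $\mathcal O_{\mathbb P^1}(-2)$, and its hyperplane bundle is $\mathcal O_{\mathbb P^1}(4)$. Both $\Hom_S(J/J^2,S)$ and $\omega_S$ have depth two. Ignoring gradings, we obtain
\[
\Hom_S(J/J^2,S)\cong\bigoplus_{j\in\mathbb Z}H^0(\mathcal O_{\mathbb P^1}(6+4j))^{\oplus3}\cong\bigoplus_{j\in\mathbb Z}H^0(\mathcal O_{\mathbb P^1}(-2+4j))^{\oplus3}\cong\omega_S^{\oplus3}.
\]
As $S$ is CM, the normal module of $R=S_\fn$ has finite injective dimension. However, $J$ has height three and six minimal generators, so $R$ is not a complete intersection.
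\end{example}

\end{document}
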